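\documentclass[aps,pre,twocolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\st}[1]{\langle #1 \rangle_\text{st}}
\newcommand{\bmc}[1]{\bm{\mathcal{#1}}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\Var}{\text{Var}_\text{st}}
\newcommand{\hc}{\text{H}}
\newcommand{\tf}{t_\text{f}}
\newcommand{\amax}{a_\text{max}}
\renewcommand{\eqref}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Finite-amplitude fluctuation-response inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite-frequency fluctuation-response inequality bounds the linear response of a Markovian system by its power spectral density.
We extend it to periodic perturbations of finite amplitude and arbitrary waveform, for over- and underdamped Langevin dynamics and jump processes, without assuming detailed balance.
A single bound constrains the sum of all squared harmonics of the response, each divided by the unperturbed spectral density at its frequency.
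If the strength of the perturbation is independent of the state, the bound exceeds the linear one by a factor $1/(1-\kappa)$, where $\kappa$ is twice the peak strength times the longest correlation time.
This factor is optimal, and no finite factor exists for $\kappa \geq 1$.
We also show that the deficit in the linear inequality bounds the nonlinear part of the response, which tightens the linear inequality and limits the error of linear response theory.
\end{abstract}

\maketitle

The spontaneous fluctuations of a small system limit how strongly it can react to an external force.
In equilibrium, they determine the linear response through the fluctuation-dissipation theorem \cite{Kubo1966}.
In a non-equilibrium steady state, the linear response is still a correlation function \cite{Agarwal1972,Baiesi2009,Seifert2010}, and the fluctuations of the measured observable provide an upper bound on it \cite{Dechant2020}.
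Dechant showed that such a fluctuation-response inequality (FRI) holds separately at each frequency \cite{Dechant2025}: the squared linear response divided by the power spectral density is at most a constant, which is set by the perturbation and the environment.

This result has since been developed in several directions.
It has been completed to exact identities, which reconstruct the fluctuations from the responses to all local perturbations \cite{Kwon2026,Aslyamov2026,VanVu2026a,VanVu2026b}.
There are also thermodynamic \cite{Zheng2026a,Gu2026a}, non-Markovian \cite{Zheng2026b} and quantum \cite{Gu2026b} versions.
These spectral relations concern the linear response.
However, experiments drive a system with a finite amplitude, and in stochastic resonance \cite{Gammaitoni1998} or nonlinear microrheology \cite{Squires2005} the departure from linearity is itself of interest.
Whether the power spectrum also bounds the nonlinear response was left open in Ref.~\cite{Dechant2025}.

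The known nonlinear bounds do not answer this question.
The Hammersley-Chapman-Robbins inequality \cite{Hammersley1950,Chapman1951} involves the unperturbed variance, but for trajectories its constant grows exponentially with the observation time, so that it has no spectral limit.
Bounds based on the relative entropy \cite{Dechant2020,Birrell2018} survive at long times, but require control of exponential moments of the observable.
The inequalities of Ref.~\cite{Zheng2025} apply to individual orders of the response.
Bao and Liang \cite{Bao2025} obtained identities and sharp bounds at any amplitude for static, local perturbations of jump processes, and name time-dependent perturbations and continuous systems as open problems.

Here, we bound the full response to a periodic perturbation by the power spectrum of the unperturbed system.
The only additional input is an upper bound on the correlation time of that system.
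We find the optimal dependence on the amplitude for perturbations of state-independent strength, including the exact amplitude at which a bound of this type ceases to exist.
We further show that the part of the spectrum which the linear response leaves unexplained bounds the nonlinear response.

\textit{Setup.}
We consider the overdamped and underdamped Langevin equations
\begin{align}
\gamma \dot{\bm{x}} &= \bm{f}(\bm{x}) + \bm{h}(\bm{y},t) + \sqrt{2\gamma \bm{T}}\, \bm{\xi}(t), \label{over} \\
m \dot{\bm{v}} &= -\gamma \bm{v} + \bm{f}(\bm{x}) + \bm{h}(\bm{y},t) + \sqrt{2\gamma \bm{T}}\, \bm{\xi}(t), \label{under}
\end{align}
with $\bm{v} = \dot{\bm{x}}$, friction coefficient $\gamma$, a positive diagonal temperature matrix $\bm{T}$ and unit Gaussian white noise $\bm{\xi}$.
The state $\bm{y}$ is $\bm{x}$ in the first case and $(\bm{x},\bm{v})$ in the second.
The force $\bm{f}$ may be nonlinear and non-conservative.
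We also consider jump processes on a finite set of states, whose rates from $\beta$ to $\alpha$ are changed from $W(\alpha|\beta)$ to $W(\alpha|\beta)[1 + Y(\alpha|\beta,t)]$ with $Y \geq -1$.
The system is in its unperturbed steady state $p_\text{st}(\bm{y})$ until $t = 0$, and $\st{\ldots}$ denotes an average over the unperturbed stationary process.
At $t = 0$, we switch on the perturbation $\bm{h}$ or $Y$, which has period $2\pi/\Omega$ and need not be small.

We measure the strength of the perturbation by the rate
\begin{align}
a(\bm{y},t) = \begin{cases} \bm{h} \cdot \bm{T}^{-1} \bm{h}/(2\gamma) & \text{(Langevin)}, \\[1ex] \sum_\alpha W(\alpha|\bm{y}) Y(\alpha|\bm{y},t)^2 & \text{(jump)}. \end{cases} \label{strength}
\end{align}
Its supremum $\amax$ is assumed to be finite, and $\bar{a}$ is the average of $\st{a}$ over one period.
We call the perturbation \emph{uniform} if $a$ does not depend on $\bm{y}$.
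Every spatially constant force is uniform, whatever its time dependence.

The observables $\bm{r} = (r_1,r_2,\ldots)$ are finitely many sums of a state-dependent and a current-like term, $r_k = z_k(\bm{y}) + \bm{w}_k(\bm{y}) \circ \dot{\bm{y}}$.
Here $\circ$ is the Stratonovich product; for jump processes, the second term is a weighted count of transitions.
Their unperturbed spectral density matrix is
\begin{align}
\mathcal{S}_{kl}(\omega) = \int_{-\infty}^\infty dt \ e^{i\omega t}\, \text{Cov}_\text{st}(r_k(t), r_l(0)) .
\end{align}
We make the usual assumptions that the dynamics is well posed, that correlation and linear response functions are integrable up to a delta peak at $t=0$, and that the driven system relaxes to a unique periodic state.
The response is then described by its harmonics at the frequencies $\omega_n = n\Omega$, $n \in \mathbb{Z}$,
\begin{align}
\Delta \bm{r}_n = \lim_{\tf \to \infty} \frac{1}{\tf} \int_0^{\tf} dt \ e^{i\omega_n t} \big( \av{\bm{r}(t)}_h - \st{\bm{r}} \big) , \label{harmonics}
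\end{align}
where $\av{\ldots}_h$ is the average in the driven system.

Finally, we define the \emph{correlation time} $\tau$ as the smallest constant such that
\begin{align}
\bmc{S}(\omega) \leq 2 \tau \, \bm{\Xi} \label{tau}
\end{align}
holds at all frequencies for every set of state-dependent observables with finite covariance matrix $\bm{\Xi}$.
It is a property of the unperturbed fluctuations.
For overdamped and jump dynamics in equilibrium, $\tau$ is the slowest relaxation time.
It is finite whenever correlations decay exponentially, uniformly over normalized observables (Appendix~\ref{app-tau}).

\textit{Finite-amplitude inequality.}
For a weak force $\bm{h} = \sum_q \bm{g}_q(\bm{y}) \phi_q(t)$ with linear response matrix $\bmc{R}(\omega)$, the FRI of Ref.~\cite{Dechant2025} reads
\begin{align}
\bmc{R}^\hc \bmc{S}^{-1} \bmc{R} \leq \bmc{A}, \qquad \mathcal{A}_{qr} = \frac{\st{\bm{g}_q \cdot \bm{T}^{-1} \bm{g}_r}}{2\gamma} , \label{linear}
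\end{align}
where H is the conjugate transpose.
To go beyond it, let $\rho(\bm{y},t) = p_h(\bm{y},t)/p_\text{st}(\bm{y})$ be the ratio of the driven and stationary probability densities, and let
\begin{align}
\kappa = 2 \tau \amax .
\end{align}
Our first main result is
\begin{align}
\sum_{n=-\infty}^\infty \Delta \bm{r}_n^\hc \, \bmc{S}^{-1}(\omega_n) \, \Delta \bm{r}_n \leq \overline{\st{a \rho^2}} \leq G(\kappa) \, \bar{a} , \label{main}
\end{align}
where the overline is the long-time average.
The first inequality holds at any amplitude.
The second holds for $\kappa < 1$, with
\begin{align}
G(\kappa) = \begin{cases} (1-\kappa)^{-1} & \text{(uniform perturbation)}, \\ (1-\sqrt{\kappa})^{-2} & \text{(any perturbation)}. \end{cases} \label{gain}
\end{align}
If a spectral matrix is singular, its inverse is taken on its range, and a finite bound implies that the vector it acts on lies in that range.

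The outer inequality in \eqref{main} requires no knowledge of the driven state or its fluctuations.
It contains the linear FRI as a limit: for $\phi_q = \epsilon\, \text{Re}(c_q e^{-i\Omega t})$ and $\epsilon \to 0$, we have $G \to 1$, $\bar{a} = \epsilon^2 \bm{c}^\hc \bmc{A} \bm{c}/2$ and $\Delta \bm{r}_{1} = \Delta \bm{r}_{-1}^* \simeq \epsilon \bmc{R}(\Omega) \bm{c}/2$, which gives \eqref{linear}.
At finite amplitude, the static shift, the fundamental and the higher harmonics all share one bound.
In particular, the system cannot generate a strong harmonic at a frequency where its spontaneous fluctuations are weak.

For a constant force $h$ at a single temperature, $\kappa = (h \ell/T)^2$ with the diffusion length $\ell = \sqrt{T\tau/\gamma}$.
The condition $\kappa < 1$ thus allows the force to do work up to the thermal energy over this length.

The same argument bounds every order of nonlinear response theory.
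The contribution $\Delta \bm{r}_n^{(j)}$ of order $j \geq 1$ in $\bm{h}$ or $Y$ satisfies
\begin{align}
\sum_n \Delta \bm{r}_n^{(j)\hc} \, \bmc{S}^{-1}(\omega_n) \, \Delta \bm{r}_n^{(j)} \leq \kappa^{j-1} \bar{a} . \label{orders}
\end{align}
The linear FRI is the case $j=1$.
The response series converges for $\kappa < 1$, for any waveform and driving frequency.

\textit{Tightening the linear inequality.}
\eqref{linear} is equivalent to the positive semi-definiteness of the \emph{deficit} \cite{Dechant2025}
\begin{align}
\bmc{D}(\omega) = \bmc{S}(\omega) - \bmc{R}(\omega) \bmc{A}^{-1} \bmc{R}^\hc(\omega) .
\end{align}
The identities of Refs.~\cite{Kwon2026,VanVu2026b} account for the deficit by the linear responses to all other force fields, whose measurement requires spatially resolved control.
We now relate it to the nonlinear response to the original forces.

Let the $\bm{g}_q$ be linearly independent constant vectors and $\bm{\phi}(t) = \sum_n \bm{\phi}_n e^{-i\omega_n t}$.
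The nonlinear part of the response is $\bm{N}_n = \Delta \bm{r}_n - \bmc{R}(\omega_n) \bm{\phi}_n$.
Our second main result is that, for $\kappa < 1$,
\begin{align}
\sum_{n=-\infty}^\infty \bm{N}_n^\hc \, \bmc{D}^{-1}(\omega_n) \, \bm{N}_n \leq \frac{\kappa}{1-\kappa} \, \bar{a} . \label{deficit}
\end{align}
If the deficit vanishes at some frequency, the response at that frequency is therefore exactly linear throughout this range of amplitudes.

For a single observable and a sinusoidal force $\bm{h} = \epsilon \bm{g} \cos(\Omega t)$, we have $\kappa = 2 \tau \epsilon^2 \mathcal{A}$.
A lock-in measurement then yields the amplitude-dependent response $\mathcal{R}_\epsilon(\Omega) = 2 \Delta r_1/\epsilon$.
Only odd orders contribute to it, which improves $\kappa$ to $\kappa^2$ (Appendix~\ref{app-sine}):
\begin{gather}
|\mathcal{R}_\epsilon|^2 \leq \frac{\mathcal{A} \mathcal{S}}{1-\kappa^2}, \label{lockin} \\
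|\mathcal{R}|^2 + \frac{1-\kappa^2}{\kappa^2} \, |\mathcal{R}_\epsilon - \mathcal{R}|^2 \leq \mathcal{A} \mathcal{S} , \label{tight}
\end{gather}
with all functions evaluated at $\Omega$.
\eqref{tight} strengthens the scalar FRI $|\mathcal{R}|^2 \leq \mathcal{A}\mathcal{S}$ by a non-negative term.
In terms of the response efficiency $\eta = |\mathcal{R}|^2/(\mathcal{A}\mathcal{S})$ of Ref.~\cite{Dechant2025}, it bounds the relative error of linear response theory,
\begin{align}
\bigg| \frac{\mathcal{R}_\epsilon - \mathcal{R}}{\mathcal{R}} \bigg|^2 \leq \frac{\kappa^2}{1-\kappa^2} \, \frac{1-\eta}{\eta} .
\end{align}

At second order, the correlation time can be eliminated.
Define the second-harmonic susceptibility by $\Delta r_2^{(2)} = (\epsilon/2)^2 \mathcal{R}^{(2)}(\Omega)$.
For overdamped dynamics in equilibrium, let $\mathcal{R}_V$ be the linear response of the conjugate coordinate $V = \bm{g}\cdot\bm{x}$, assumed to have finite variance.
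We show in Appendix~\ref{app-sine} that any observable obeys
\begin{align}
|\mathcal{R}(2\Omega)|^2 + \frac{T \, |\mathcal{R}^{(2)}(\Omega)|^2}{\text{Re}\, \mathcal{R}_V(\Omega)} \leq \mathcal{A} \, \mathcal{S}(2\Omega) . \label{second}
\end{align}
All response functions in this relation are measured with the same force $\bm{g}$.
For the observable $x^2$ of a particle in a harmonic trap, the linear response vanishes, so the linear FRI accounts for none of the fluctuations.
By contrast, \eqref{second} is an equality at every frequency.

\textit{Optimality.}
Our third main result is that, for uniform perturbations, the factors in Eqs.~(\ref{main}) and (\ref{deficit}) cannot be reduced for any $\kappa < 1$, and that no finite $G(\kappa)$ exists for $\kappa \geq 1$.
To see this, consider an overdamped particle in the Toda potential
\begin{align}
U(x) = (\nu+1) g x + \nu T e^{-g x/T}, \qquad \nu > 1, \label{toda}
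\end{align}
with $g > 0$, the perturbation $h = g \phi(t)$ and the observable $z = e^{g x/T}$.
With $\mathcal{A} = g^2/(2\gamma T)$, Ito's lemma gives
\begin{align}
\dot{z} = 2 \mathcal{A} \big[ \nu - (\nu - \phi) z \big] + 2 \sqrt{\mathcal{A}} \, z \cdot \xi , \label{toda-z}
\end{align}
a well-known solvable process with multiplicative noise \cite{Schenzle1979}.
For $\phi = 0$, its first two moments give $\st{z} = 1$ and $\Var(z) = 1/(\nu-1)$.
Its correlations decay at the rate $\lambda = 2\mathcal{A}\nu$, so that
\begin{align}
\mathcal{S}(\omega) = \frac{2\lambda}{(\nu-1)(\lambda^2 + \omega^2)}, \qquad \mathcal{R}(\omega) = \frac{2\mathcal{A}}{\lambda - i\omega} . \label{toda-s}
\end{align}
This is the slowest mode of the system, $\tau = 1/\lambda$ (Appendix~\ref{app-sharp}).

A constant $\phi$ with $0 < \phi < \nu$ has $\bar{a} = \mathcal{A}\phi^2$ and $\kappa = \phi^2/\nu$.
According to \eqref{toda-z}, it shifts the average by $\Delta z_0 = \phi/(\nu - \phi)$.
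For any $\kappa > 0$ and $\nu > \max(1,\kappa)$, we thus obtain
\begin{align}
\frac{\Delta z_0^2}{\bar{a}\, \mathcal{S}(0)} = \frac{\nu - 1}{(\sqrt{\nu} - \sqrt{\kappa})^2} . \label{toda-ratio}
\end{align}
For $\kappa < 1$, we choose $\nu = 1/\kappa$, that is, $\phi = 1$.
The ratio is then $1/(1-\kappa)$, and \eqref{main} is an equality.
The same choice gives $N_0 = 1/[\nu(\nu-1)]$ and $\mathcal{D}(0) = 1/[\mathcal{A}\nu^2(\nu-1)]$, so \eqref{deficit} is an equality as well.
For $\kappa \geq 1$, the ratio diverges as $\nu$ decreases to $\kappa$.
Moreover, $\Delta z_0$ has a pole at $\phi = \nu$, where $\kappa = \nu$ can be arbitrarily close to $1$.
The range of convergence of the response series is therefore also optimal.

These conclusions are not restricted to static forces.
At any driving frequency, a train of pulses approaches the same ratios as $\Omega\tau \to 0$.
At any fixed value of $\Omega\tau$, a rotating force attains the ratio $e^\kappa$ in the limit of many observables, which agrees with $G(\kappa)$ to first order in $\kappa$.
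Both statements are proven in Appendix~\ref{app-sharp}.
There we also show that the middle term in \eqref{main} is the supremum of the left-hand side over all sets of observables.

\textit{Proof of the finite-amplitude FRI.}
We work on a finite interval $[0,\tf]$ and use the notation of Langevin dynamics; Appendix~\ref{app-identity} supplies the corresponding objects for jump processes.
For a function $b(\bm{y},t)$, we define the norm $\norm{b}^2 = \int_0^{\tf} dt\, \st{b^2}$ and the Ito integral
\begin{align}
I[b] = \int_0^{\tf} dt \ b(\bm{y}(t),t) \, \psi(t), \quad \psi = \bm{h} \cdot (2\gamma\bm{T})^{-1/2} \bm{\xi} .
\end{align}
It satisfies $\st{I[b]} = 0$ and $\st{I[b]^2} = \norm{\sqrt{a}\, b}^2$.
The Cauchy-Schwarz inequality then gives, for any real or complex functional $F$ of the trajectory,
\begin{align}
\big| \st{F I[b]} \big|^2 \leq \Var(F) \, \norm{\sqrt{a}\, b}^2 . \label{cs}
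\end{align}

The linear response of $F$ is $\st{F I[1]}$.
If $F$ is a weighted time integral of the observables, or a function of the state at one time, its full response is
\begin{align}
\Delta F \equiv \av{F}_h - \st{F} = \st{F I[\rho]} . \label{dressed}
\end{align}
In other words, the full response to $\bm{h}$ equals the linear response to $\rho \bm{h}$.
This is a form of the Duhamel formula, whose static version for jump processes is the starting point of Ref.~\cite{Bao2025}.
We prove it in Appendix~\ref{app-identity}, together with $\norm{\rho} < \infty$.

The main step is to bound the unknown function $\rho$ by using the change of the density itself as the observable.
Define the linear operator
\begin{align}
(\mathcal{K} b)(\bm{y},t) = \st{ I[b] \, | \, \bm{y}(t) = \bm{y} } .
\end{align}
Applying \eqref{dressed} to all functions of $\bm{y}(t)$ shows that
\begin{align}
\rho = 1 + \mathcal{K} \rho . \label{fixed}
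\end{align}
For any $b$ of finite norm, $u = \mathcal{K}b$ has zero mean at each time, and it has finite norm by Jensen's inequality.
We choose $F = \int_0^{\tf} dt \, u(\bm{y}(t),t)$.
The definition of $\mathcal{K}$ gives $\st{F I[b]} = \norm{u}^2$, while the definition of $\tau$ gives $\Var(F) \leq 2\tau \norm{u}^2$ (Appendix~\ref{app-tau}).
Inserting both into \eqref{cs} yields $\norm{\mathcal{K}b}^2 \leq 2\tau \norm{\sqrt{a}\, b}^2$, and hence
\begin{align}
\norm{\mathcal{K}b}^2 \leq \kappa \norm{b}^2, \qquad \norm{\sqrt{a}\, \mathcal{K} b}^2 \leq \kappa \norm{\sqrt{a}\, b}^2 . \label{contraction}
\end{align}

Let $X = \norm{\sqrt{a}\,\rho}^2$ and $E = \norm{\sqrt{a}}^2$.
The triangle inequality and Eqs.~(\ref{fixed}) and (\ref{contraction}) give $\sqrt{X} \leq \sqrt{E} + \sqrt{\kappa X}$.
For a uniform perturbation, the cross term vanishes because $\mathcal{K}\rho$ has zero mean, so that
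\begin{align}
X = E + \norm{\sqrt{a}\, \mathcal{K}\rho}^2 \leq E + \kappa X . \label{closure}
\end{align}
Since $X$ is finite, both cases result in $X \leq G(\kappa) E$.
Closing an estimate in this way is the small-gain argument of control theory \cite{Zames1966}.
Here, the gain is fixed by the height of the unperturbed spectra.
Together with Eqs.~(\ref{cs}) and (\ref{dressed}), we find
\begin{align}
\frac{|\Delta F|^2}{\Var(F)} \leq X \leq G(\kappa) \int_0^{\tf} dt \, \st{a} . \label{finite-time}
\end{align}
This holds for any protocol, periodic or not, and the right-hand side grows at most linearly in time.
For a uniform force, the Hammersley-Chapman-Robbins inequality has $e^E - 1$ in its place.

To obtain \eqref{main}, we take finitely many complex vectors $\bm{c}_n$ and
\begin{align}
F = \sum_n \bm{c}_n^\hc \int_0^{\tf} dt \ e^{i\omega_n t} \bm{r}(t) . \label{test}
\end{align}
As $\tf \to \infty$, we have $\Delta F/\tf \to \sum_n \bm{c}_n^\hc \Delta\bm{r}_n$ and $\Var(F)/\tf \to \sum_n \bm{c}_n^\hc \bmc{S}(\omega_n) \bm{c}_n$ (Appendix~\ref{app-tau}).
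Therefore,
\begin{align}
\Big| \sum_n \bm{c}_n^\hc \Delta \bm{r}_n \Big|^2 \leq \overline{\st{a\rho^2}} \sum_n \bm{c}_n^\hc \bmc{S}(\omega_n) \bm{c}_n .
\end{align}
Choosing $\bm{c}_n = \bmc{S}^{-1}(\omega_n) \Delta \bm{r}_n$ for $|n| \leq n_0$, letting $n_0 \to \infty$ and using $E/\tf \to \bar{a}$ proves \eqref{main}.

Both $I$ and $\mathcal{K}$ are linear in the perturbation.
For $\kappa < 1$, \eqref{fixed} is solved by the convergent series $\rho = \sum_{j \geq 0} \mathcal{K}^j 1$, so the response of order $j$ is $\st{F I[\mathcal{K}^{j-1} 1]}$.
By \eqref{contraction}, $\norm{\sqrt{a}\, \mathcal{K}^{j-1} 1}^2 \leq \kappa^{j-1} E$, and the same limit gives \eqref{orders}.

\textit{Proof of the deficit bound.}
For constant forces, $\psi = \sum_q \phi_q \psi_q$ with $\psi_q = \bm{g}_q \cdot (2\gamma\bm{T})^{-1/2} \bm{\xi}$.
The spectral density of the vector $\bm{\psi} = (\psi_1,\psi_2,\ldots)$ is $\bmc{A}$, and the cross-spectral density of $\bm{r}$ and $\bm{\psi}$ is $\bmc{R}(\omega)$ \cite{Dechant2025}.
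The nonlinear part of the response is $\st{F I[\rho - 1]}$.
For any deterministic function $k(t)$, the Ito isometry gives
\begin{align}
\Big\langle I[\rho-1] \int_0^{\tf} \! dt \, k \psi_q \Big\rangle_\text{st} = \int_0^{\tf} \! dt \, k \, (\bmc{A}\bm{\phi})_q \st{\rho - 1} = 0 .
\end{align}
We may therefore replace \eqref{test} by
\begin{align}
F' = \sum_n \bm{c}_n^\hc \int_0^{\tf} dt \ e^{i\omega_n t} \big[ \bm{r} - \bmc{R}(\omega_n) \bmc{A}^{-1} \bm{\psi} \big] \label{test2}
\end{align}
without changing $\st{F I[\rho-1]}$.
The spectral density of the bracket at $\omega_n$ is $\bmc{D}(\omega_n)$.
Hence $\Var(F')/\tf \to \sum_n \bm{c}_n^\hc \bmc{D}(\omega_n)\bm{c}_n$, while $\st{F' I[\rho-1]}/\tf \to \sum_n \bm{c}_n^\hc \bm{N}_n$.
From \eqref{closure},
\begin{align}
\norm{\sqrt{a}\,(\rho-1)}^2 = X - E \leq \frac{\kappa}{1-\kappa} E .
\end{align}
Applying \eqref{cs} to $F'$ and $b = \rho - 1$, and choosing $\bm{c}_n = \bmc{D}^{-1}(\omega_n) \bm{N}_n$, proves \eqref{deficit}.

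\textit{Discussion.}
The unperturbed power spectrum constrains the response well beyond the linear regime, with corrections governed by the single parameter $\kappa$.
Convergent expansions of the steady state under a static force are known for Langevin dynamics \cite{Iacobucci2017}, and a criterion for the validity of linear response based on an FRI was proposed in Ref.~\cite{Naze2026}.
Equations (\ref{orders}) and (\ref{deficit}) add a frequency-resolved bound on the error for arbitrary waveforms, with an optimal threshold.

Using these results to predict the response requires an upper bound on $\tau$, which the spectrum of one observable does not provide.
They can, however, also be used for inference.
If the left-hand side of \eqref{deficit} is measured to be $\Gamma \bar{a}$, then
\begin{align}
\tau \geq \frac{1}{2\amax} \, \frac{\Gamma}{1+\Gamma} .
\end{align}
This holds at any amplitude, since it is automatic for $\kappa \geq 1$.
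A nonlinear response that is large compared to the deficit thus implies a slow mode, even if that mode is not observed.

Several questions remain.
For non-uniform perturbations, a correction of order $\sqrt{\kappa}$ is unavoidable (Appendix~\ref{app-sharp}), but we have not determined the optimal factor.
Neither have we determined the optimal factor for a prescribed waveform at fixed $\Omega\tau$.
Finally, $a$ grows with the number of driven degrees of freedom, so the bounds in terms of $\kappa$ are suited to small systems and local probes.
For a many-body system driven in the bulk, one would have to use the locality of the interactions in addition.

\onecolumngrid
\appendix

\section{Response identity at finite amplitude} \label{app-identity}

\subsection{Langevin and jump dynamics}
Let $\mathcal{F}_t$ denote the history of the trajectory up to time $t$.
We define $M_t = \int_0^t ds\, \psi(s)$ by
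\begin{align}
dM_t = \bm{h}(\bm{y}(t),t) \cdot (2\gamma \bm{T})^{-1/2} \bm{\xi}(t)\, dt
\qquad \text{or} \qquad
dM_t = \sum_{\alpha \neq \beta} Y(\alpha|\beta,t) \big[ dn_{\alpha\beta}(t) - W(\alpha|\beta) \delta_{\bm{y}(t),\beta}\, dt \big] .
\end{align}
In the Langevin case, $\bm{\xi}$ is expressed through the trajectory by the unperturbed equation of motion.
This is also possible for \eqref{under}, where the noise and the perturbation enter the same equation.
In the jump case, $n_{\alpha\beta}$ counts the transitions from $\beta$ to $\alpha$.
For all three dynamics, $M_t$ is a martingale of the unperturbed process with predictable quadratic variation $\int_0^t ds \, a(\bm{y}(s),s)$.
Its increment over an interval depends only on the trajectory in that interval.
For any predictable (non-anticipating) process $H_s$, the Ito isometry reads
\begin{align}
\Big\langle \Big( \int_0^{\tf} H_s \, dM_s \Big)^2 \Big\rangle_\text{st} = \int_0^{\tf} ds \ \st{a H_s^2} . \label{isometry}
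\end{align}
The integral used in the main text is $I[b] = \int_0^{\tf} b(\bm{y}(s^-),s) \, dM_s$.

Let $Z_t$ solve $Z_t = 1 + \int_0^t Z_{s^-} dM_s$.
We stop this process when it first exceeds a large value, and apply \eqref{isometry} and Gronwall's inequality.
Removing the cutoff gives $\st{Z_t^2} \leq e^{\amax t}$, so $Z_t$ is a square-integrable martingale.
By Girsanov's theorem \cite{Jacod2003}, it is the ratio of the driven and unperturbed path probabilities.
It follows that
\begin{align}
\Delta F = \Big\langle F \int_0^{\tf} Z_{s^-} \, dM_s \Big\rangle_\text{st}, \qquad \rho(\bm{y},t) = \st{Z_t \, | \, \bm{y}(t) = \bm{y}} . \label{girsanov}
\end{align}
Jensen's inequality gives $\st{\rho^2} \leq e^{\amax t}$, and thus $\norm{\rho} < \infty$ on every finite interval.

\subsection{Reduction to the instantaneous density}
To prove \eqref{dressed}, we show that $Z_{s^-}$ can be replaced by $\rho(\bm{y}(s^-),s)$ in \eqref{girsanov}.
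The only property of $F$ we need is that, for each $s$, it splits into square-integrable parts $F = F_{\leq s} + F_{>s}$, which depend on the trajectory on $[0,s]$ and $[s,\tf]$, respectively.
This holds for weighted time integrals of the observables and for square-integrable functions of the state at one time.

By \eqref{isometry} and $a \leq \amax$, the map $H \mapsto \st{F \int H dM}$ is a bounded linear functional on the square-integrable predictable processes.
By the Riesz theorem, there is such a process $J_s$ with
\begin{align}
\Big\langle F \int_0^{\tf} H_s \, dM_s \Big\rangle_\text{st} = \int_0^{\tf} ds \ \st{H_s J_s} \qquad \text{for all } H . \label{riesz}
\end{align}
Let $H$ equal an arbitrary bounded function of the history $\mathcal{F}_s$ on $(s,s+\delta]$ and vanish elsewhere.
Then \eqref{riesz} implies
\begin{align}
\Big\langle \int_s^{s+\delta} ds' \, J_{s'} \, \Big| \, \mathcal{F}_s \Big\rangle_\text{st}
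= \st{F (M_{s+\delta} - M_s) \, | \, \mathcal{F}_s}
= \st{F_{>s} (M_{s+\delta} - M_s) \, | \, \bm{y}(s)} .
\end{align}
In the last step, $F_{\leq s}$ drops out because $M$ is a martingale, and the Markov property reduces the condition to $\bm{y}(s)$.
We divide by $\delta$ and let $\delta \to 0$.
By the Lebesgue differentiation theorem, the left-hand side converges in mean square to $J_s$ for almost every $s$.
For these $s$, $J_s$ is therefore a function of $\bm{y}(s)$ alone.
Since a jump at the fixed time $s$ has probability zero, \eqref{girsanov} gives
\begin{align}
\st{Z_{s^-} J_s} = \st{\rho(\bm{y}(s^-),s) J_s} .
\end{align}
Integrating over $s$ and applying \eqref{riesz} to both sides proves \eqref{dressed}.

\section{Correlation time and long-time limit} \label{app-tau}

\subsection{Variance of time integrals}
Let $u(\bm{y},t)$ have zero mean at each time and finite norm, and let $F = \int_0^{\tf} dt\, u(\bm{y}(t),t)$.
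Suppose first that $u = \sum_k u_k(t) z_k(\bm{y})$ is a finite sum over orthonormal functions of zero mean, so that $\bm{\Xi}$ is the identity matrix.
With $\hat{u}_k(\omega) = \int_0^{\tf} dt\, e^{i\omega t} u_k(t)$, \eqref{tau} and Plancherel's theorem give
\begin{align}
\Var(F) = \int_{-\infty}^\infty \frac{d\omega}{2\pi} \ \hat{\bm{u}}^\hc(\omega) \bmc{S}(\omega) \hat{\bm{u}}(\omega) \leq 2\tau \int_{-\infty}^\infty \frac{d\omega}{2\pi} \ |\hat{\bm{u}}(\omega)|^2 = 2\tau \norm{u}^2 .
\end{align}
Such sums are dense, and $F$ depends continuously on $u$ because $\st{F^2} \leq \tf \norm{u}^2$.
The bound therefore extends to all $u$.

\subsection{Estimates of the correlation time}
Let $c(t)$ be the largest correlation coefficient between a function of $\bm{y}(0)$ and a function of $\bm{y}(t)$.
The autocorrelation of any complex linear combination $z$ of state observables is bounded in modulus by $c(|t|) \Var(z)$.
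Consequently,
\begin{align}
\tau \leq \int_0^\infty dt \ c(t) .
\end{align}
This is finite for every irreducible jump process on finitely many states, and for underdamped dynamics that relaxes exponentially in mean square; see Ref.~\cite{Dolbeault2015} for sufficient conditions.

For overdamped dynamics, suppose that the steady state obeys the Poincar\'e inequality
\begin{align}
\lambda \Var(z) \leq \frac{1}{\gamma} \st{\bm{\nabla} z \cdot \bm{T} \bm{\nabla} z} \qquad \text{for all } z . \label{poincare}
\end{align}
The right-hand side equals $\st{z \Lambda z}$, where $-\Lambda$ is the backward generator, whether or not detailed balance holds.
Hence $c(t) \leq e^{-\lambda t}$ and $\tau \leq 1/\lambda$.
Related bounds on the spectral density were studied in Ref.~\cite{Dechant2023}.
For overdamped or jump dynamics in equilibrium, $\Lambda$ is self-adjoint, and $\mathcal{S}(\omega) = 2\st{z \Lambda (\Lambda^2 + \omega^2)^{-1} z}$ for $z$ of zero mean.
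In this case, $\tau$ is exactly the inverse spectral gap of $\Lambda$.

\subsection{Long-time limit}
Let $\hat{\bm{r}}_n = \int_0^{\tf} dt\, e^{i\omega_n t} (\bm{r}(t) - \st{\bm{r}})$, and let $\bm{C}(s)$ be the stationary covariance matrix at time lag $s$.
Then
\begin{align}
\frac{1}{\tf} \st{\hat{\bm{r}}_n \hat{\bm{r}}_l^\hc} = \int_{-\tf}^{\tf} ds \ e^{i\omega_n s} \bm{C}(s) \ \frac{1}{\tf} \int_{\max(0,-s)}^{\min(\tf,\tf-s)} dt \ e^{i(\omega_n - \omega_l)t} .
\end{align}
The last factor is bounded by $1$ in modulus and tends to $\delta_{nl}$.
By dominated convergence, the expression tends to $\delta_{nl}\bmc{S}(\omega_n)$.
This gives the limit of $\Var(F)/\tf$ used in the main text.
Including $\bm{\psi}$ among the observables gives that of $\Var(F')/\tf$.
If the long-time average of $\st{a\rho^2}$ does not exist, the overline in \eqref{main} may be read as an upper limit.

\section{Sinusoidal driving} \label{app-sine}

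\subsection{Response at the driving frequency}
Let $\bm{h} = \epsilon \bm{g} \cos(\Omega t)$ with constant $\bm{g}$ and $\kappa < 1$.
Reversing the sign of $\bm{h}$ shifts the periodic state by half a period, and thus multiplies $\Delta r_n$ by $(-1)^n$.
The odd harmonics therefore belong to the part of the response that is odd in $\bm{h}$.
Since $I$ and $\mathcal{K}$ both change sign with $\bm{h}$, this part is $\st{F I[\rho_\text{e}]}$, where
\begin{align}
\rho_\text{e} = \sum_{j \geq 0} \mathcal{K}^{2j} 1 = 1 + \mathcal{K}^2 \rho_\text{e} .
\end{align}
The last term has zero mean.
Using \eqref{contraction} twice in the argument of \eqref{closure} gives $\norm{\sqrt{a}\,\rho_\text{e}}^2 \leq E + \kappa^2 \norm{\sqrt{a}\,\rho_\text{e}}^2$, so that
\begin{align}
\norm{\sqrt{a}\,\rho_\text{e}}^2 \leq \frac{E}{1-\kappa^2}, \qquad \norm{\sqrt{a}\,(\rho_\text{e}-1)}^2 \leq \frac{\kappa^2 E}{1-\kappa^2} .
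\end{align}
We now apply \eqref{cs} to Eqs.~(\ref{test}) and (\ref{test2}), with the sums restricted to odd $n$, and obtain
\begin{align}
\sum_{n \text{ odd}} \frac{|\Delta r_n|^2}{\mathcal{S}(\omega_n)} \leq \frac{\bar{a}}{1-\kappa^2}, \qquad \sum_{n \text{ odd}} \frac{|N_n|^2}{\mathcal{D}(\omega_n)} \leq \frac{\kappa^2 \bar{a}}{1-\kappa^2} .
\end{align}
Keeping $n = \pm 1$ and inserting $\bar{a} = \epsilon^2 \mathcal{A}/2$, $\Delta r_1 = \epsilon \mathcal{R}_\epsilon/2$ and $N_1 = \epsilon(\mathcal{R}_\epsilon - \mathcal{R})/2$ yields Eqs.~(\ref{lockin}) and (\ref{tight}).

\subsection{Second harmonic}
Assume that $c(t)$ decays exponentially, which is automatic for overdamped equilibrium dynamics with finite $\tau$.
The first-order change of the density ratio, $\mathcal{K}1$, then converges in mean square to $\epsilon\, \text{Re}[\varrho(\bm{y}) e^{-i\Omega t}]$, with a complex function $\varrho$ of zero mean.
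By \eqref{cs}, the transient does not contribute to the harmonics.
The second-order response $\st{F I[\mathcal{K}1]}$ is the linear response to the force $\bm{h}\, \mathcal{K}1$, whose component proportional to $e^{-2i\Omega t}$ is $(\epsilon/2)^2 \varrho\, \bm{g}$.
Thus, $\mathcal{R}^{(2)}(\Omega)$ is the linear response at frequency $2\Omega$ to the field $\varrho\, \bm{g}$.

We apply \eqref{linear} to the fields $\bm{g}$, $(\text{Re}\,\varrho) \bm{g}$ and $(\text{Im}\,\varrho) \bm{g}$, and evaluate the quadratic form on the combination $(c_1 + c_2 \varrho) \bm{g}$.
Since $\st{\varrho} = 0$,
\begin{align}
\big| c_1 \mathcal{R}(2\Omega) + c_2 \mathcal{R}^{(2)}(\Omega) \big|^2 \leq \mathcal{A}\, \mathcal{S}(2\Omega) \big( |c_1|^2 + |c_2|^2 \st{|\varrho|^2} \big) .
\end{align}
Optimizing over the complex numbers $c_1$ and $c_2$ gives
\begin{align}
|\mathcal{R}(2\Omega)|^2 + \frac{|\mathcal{R}^{(2)}(\Omega)|^2}{\st{|\varrho|^2}} \leq \mathcal{A}\, \mathcal{S}(2\Omega) ,
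\end{align}
which also holds for underdamped and non-equilibrium dynamics.

For overdamped dynamics in equilibrium, the linearized Fokker-Planck equation reads $(\Lambda - i\Omega) \varrho = \Lambda\, \delta V/T$ with $\delta V = V - \st{V}$.
Since $\Lambda$ is self-adjoint and $\mathcal{R}_V = \st{\delta V \varrho}$, we find
\begin{align}
\st{|\varrho|^2} = \frac{1}{T^2} \Big\langle \delta V \frac{\Lambda^2}{\Lambda^2 + \Omega^2} \delta V \Big\rangle_\text{st} = \frac{\text{Re}\, \mathcal{R}_V(\Omega)}{T} ,
\end{align}
which proves \eqref{second}.

In the trap $U = k_0 x^2/2$ with $g = 1$, we have $\mathcal{R}_V = 1/(k_0 - i\gamma\Omega)$.
The force shifts the Gaussian density without changing its width, so the observable $x^2$ has $\mathcal{R} = 0$ and $\mathcal{R}^{(2)} = \mathcal{R}_V^2$.
Its covariance is $2 (T/k_0)^2 e^{-2k_0|t|/\gamma}$.
Both sides of \eqref{second} are then equal to $T/[k_0(k_0^2 + \gamma^2\Omega^2)]$.

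\section{Attaining the bounds} \label{app-sharp}

\subsection{Supremum over observables}
Suppose that $\rho$ converges to its periodic limit in mean square.
For Langevin dynamics, let $\bm{e}_k(\bm{y})$ be a basis of smooth, compactly supported vector fields with $\st{\bm{e}_k \cdot \bm{e}_l} = \delta_{kl}$.
Define the Ito products $r_k = \bm{e}_k \cdot \bm{\xi}$, with $\bm{\xi}$ expressed through the trajectory as in Appendix~\ref{app-identity}.
After conversion to the Stratonovich product, these observables have the form given in the main text, and their spectral density is the identity matrix.
In the driven system, $\av{r_k(t)}_h = \st{\rho\, \bm{e}_k \cdot (2\gamma\bm{T})^{-1/2} \bm{h}}$.
Parseval's identity in $k$ and $n$ gives
\begin{align}
\sum_{k=1}^\infty \sum_n |\Delta r_{k,n}|^2 = \overline{\st{a\rho^2}} . \label{supremum}
\end{align}
Finite sets of observables therefore come arbitrarily close to equality in the first part of \eqref{main}.
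For jump processes, equality is attained by the observables $[\dot{n}_{\alpha\beta} - W(\alpha|\beta)\delta_{\bm{y},\beta}]/\sqrt{W(\alpha|\beta) p_\text{st}(\beta)}$, whose driven averages are $\sqrt{W(\alpha|\beta) p_\text{st}(\beta)}\, Y(\alpha|\beta,t) \rho(\beta,t)$.

\subsection{Toda potential}
We verify \eqref{poincare} for the potential (\ref{toda}) with $\lambda = 2\mathcal{A}\nu$, using a standard argument for monotone eigenfunctions \cite{Chen2005}.
Write $p = p_\text{st} \propto e^{-U/T}$.
By \eqref{toda-z}, $z - 1$ is an eigenfunction, $(T/\gamma)(p z')' = -\lambda (z-1) p$.
Moreover, $z' > 0$, and $p z'$ vanishes as $x \to \infty$.
For any function $u(x)$, the Cauchy-Schwarz inequality gives
\begin{align}
\Var(u) &= \iint_{x_1 < x_2} dx_1 dx_2 \ p(x_1) p(x_2) \big[u(x_2) - u(x_1)\big]^2 \nonumber \\
&\leq \iint_{x_1 < x_2} dx_1 dx_2 \ p(x_1) p(x_2) \big[z(x_2) - z(x_1)\big] \int_{x_1}^{x_2} ds \, \frac{u'(s)^2}{z'(s)} \nonumber \\
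&= \int ds \ \frac{u'(s)^2}{z'(s)} \int_s^\infty dx \ \big[z(x) - 1\big] p(x) = \frac{T}{\gamma \lambda} \st{u'^2} .
\end{align}
The last line uses $\st{z} = 1$ and then the eigenvalue equation.
Hence $\tau \leq 1/\lambda$.
Since $z$ has $\mathcal{S}(0) = 2\Var(z)/\lambda$, we conclude that $\tau = 1/\lambda$.

\subsection{Finite driving frequency}
In the Toda example, let the force equal the constant $g\phi$ during a fraction $d$ of each period and vanish otherwise.
This leaves $\kappa$ unchanged and gives $\bar{a} = d \mathcal{A}\phi^2$.
Now let $\gamma \to 0$ in \eqref{over} with all other parameters fixed, so that $\Omega\tau \to 0$ at constant $\kappa$.
By \eqref{toda-z}, $\av{z}_h - 1$ remains bounded, and it converges to $\phi/(\nu-\phi)$ during the pulses and to zero between them.
Since $\mathcal{S}(\omega) \leq \mathcal{S}(0)$, Parseval's identity gives
\begin{align}
\frac{1}{\bar{a}} \sum_n \frac{|\Delta z_n|^2}{\mathcal{S}(\omega_n)} \geq \frac{\overline{(\av{z}_h - 1)^2}}{\bar{a}\, \mathcal{S}(0)} \longrightarrow \frac{\nu-1}{(\sqrt{\nu} - \sqrt{\kappa})^2} ,
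\end{align}
which is the ratio (\ref{toda-ratio}).
The term $n=0$ contributes only the fraction $d$ of this limit, which can be made arbitrarily small.
The same argument applies to \eqref{deficit}, because \eqref{toda-s} shows that $\mathcal{D}(\omega)$ is proportional to $\mathcal{S}(\omega)$.

For arbitrary $\Omega\tau$, consider an overdamped particle in two dimensions at temperature $T$, with
\begin{align}
\bm{f}(\bm{x}) = -k_0 \bm{x} + \gamma\Omega\, (-x_2, x_1), \qquad \bm{h}(t) = h_0 (\cos\Omega t, \sin\Omega t) .
\end{align}
The steady state is an isotropic Gaussian with variance $T/k_0$, so \eqref{poincare} gives $\tau \leq \gamma/k_0$.
The spectrum of $x_1 + i x_2$ attains this value at its peak, and thus $\kappa = h_0^2/(k_0 T)$.
The periodic state is the same Gaussian centered at $\bm{h}(t)/k_0$, for which $\st{\rho^2} = e^\kappa$.
By \eqref{supremum}, the supremum of the left-hand side of \eqref{main} is $e^\kappa \bar{a}$.

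\subsection{Non-uniform perturbations}
Consider two states with $W(1|0) = w_0$ and $W(0|1) = w_1$, and perturb only the second rate by a constant $Y(0|1) = -s$ with $0 < s < 1$.
Then $a$ vanishes in state $0$ and equals $w_1 s^2$ in state $1$, while $\tau = 1/(w_0 + w_1)$.
As $w_0/w_1 \to 0$, we have $\kappa \to 2s^2$, and the long-time value of $\rho$ in state $1$ tends to $1/(1-s)$.
Therefore,
\begin{align}
\frac{\overline{\st{a\rho^2}}}{\bar{a}} \longrightarrow \frac{1}{\big(1 - \sqrt{\kappa/2}\big)^2} .
\end{align}
Since the first inequality in \eqref{main} is attained, the optimal factor for general perturbations is at least $(1-\sqrt{\kappa/2})^{-2}$.
The square root in the second line of \eqref{gain} thus cannot be removed.

\begin{thebibliography}{99}

\bibitem{Kubo1966} R. Kubo, The fluctuation-dissipation theorem, Rep. Prog. Phys. \textbf{29}, 255 (1966).

\bibitem{Agarwal1972} G. S. Agarwal, Fluctuation-dissipation theorems for systems in non-thermal equilibrium and applications, Z. Phys. \textbf{252}, 25 (1972).

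\bibitem{Baiesi2009} M. Baiesi, C. Maes, and B. Wynants, Fluctuations and response of nonequilibrium states, Phys. Rev. Lett. \textbf{103}, 010602 (2009).

\bibitem{Seifert2010} U. Seifert and T. Speck, Fluctuation-dissipation theorem in nonequilibrium steady states, Europhys. Lett. \textbf{89}, 10007 (2010).

\bibitem{Dechant2020} A. Dechant and S.-i. Sasa, Fluctuation-response inequality out of equilibrium, Proc. Natl. Acad. Sci. \textbf{117}, 6430 (2020).

\bibitem{Dechant2025} A. Dechant, Finite-frequency fluctuation-response inequality, arXiv:2510.15228.

\bibitem{Kwon2026} E. Kwon, H.-M. Chun, H. Park, and J. S. Lee, Nonequilibrium fluctuation-response theory in the frequency domain, arXiv:2605.05038.

\bibitem{Aslyamov2026} T. Aslyamov and M. Esposito, Dynamical fluctuation-response relations, arXiv:2604.24626.

\bibitem{VanVu2026a} T. Van Vu, V. T. Vo, R. Bao, and K. Saito, Exact fluctuation-response relations for underdamped Langevin dynamics, arXiv:2608.20013.

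\bibitem{VanVu2026b} T. Van Vu, V. T. Vo, R. Bao, and K. Saito, Exact finite-time fluctuation-response relations for Markov processes: A martingale framework, arXiv:2611.26267.

\bibitem{Zheng2026a} J. Zheng and Z. Lu, Spectral duality and thermodynamic bounds on finite-frequency fluctuation responses, arXiv:2602.18631.

\bibitem{Gu2026a} J. Gu, Spectral fluctuation-dissipation-response inequalities, arXiv:2604.20362.

\bibitem{Zheng2026b} J. Zheng and Z. Lu, The memory hidden in response fluctuations: Trajectory-level fluctuation-response theory and inequalities for non-Markovian jump dynamics, arXiv:2608.20328.

\bibitem{Gu2026b} J. Gu and K. Liu, Finite-frequency fluctuation-response bounds for open quantum systems, arXiv:2605.03340.

\bibitem{Gammaitoni1998} L. Gammaitoni, P. H\"anggi, P. Jung, and F. Marchesoni, Stochastic resonance, Rev. Mod. Phys. \textbf{70}, 223 (1998).

\bibitem{Squires2005} T. M. Squires and J. F. Brady, A simple paradigm for active and nonlinear microrheology, Phys. Fluids \textbf{17}, 073101 (2005).

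\bibitem{Hammersley1950} J. M. Hammersley, On estimating restricted parameters, J. R. Stat. Soc. B \textbf{12}, 192 (1950).

\bibitem{Chapman1951} D. G. Chapman and H. Robbins, Minimum variance estimation without regularity assumptions, Ann. Math. Stat. \textbf{22}, 581 (1951).

\bibitem{Birrell2018} J. Birrell and L. Rey-Bellet, Uncertainty quantification for Markov processes via variational principles and functional inequalities, arXiv:1812.05174.

\bibitem{Zheng2025} J. Zheng and Z. Lu, Nonlinear response relations and fluctuation-response inequalities for nonequilibrium stochastic systems, arXiv:2509.19606.

\bibitem{Bao2025} R. Bao and S. Liang, Predicting nonlinear response to strong perturbations in nonequilibrium kinetic schemes, arXiv:2412.19602.

\bibitem{Schenzle1979} A. Schenzle and H. Brand, Multiplicative stochastic processes in statistical physics, Phys. Rev. A \textbf{20}, 1628 (1979).

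\bibitem{Zames1966} G. Zames, On the input-output stability of time-varying nonlinear feedback systems, Part I, IEEE Trans. Autom. Control \textbf{11}, 228 (1966).

\bibitem{Iacobucci2017} A. Iacobucci, S. Olla, and G. Stoltz, Convergence rates for nonequilibrium Langevin dynamics, arXiv:1702.03685.

\bibitem{Naze2026} P. Naz\'e, A self-consistent criterion for the range of validity of weakly driven processes, arXiv:2602.14700.

\bibitem{Jacod2003} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed. (Springer, 2003), Chap.~III.

\bibitem{Dolbeault2015} J. Dolbeault, C. Mouhot, and C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, Trans. Am. Math. Soc. \textbf{367}, 3807 (2015).

\bibitem{Dechant2023} A. Dechant, Thermodynamic constraints on the power spectral density in and out of equilibrium, arXiv:2306.00417.

\bibitem{Chen2005} M.-F. Chen, \emph{Eigenvalues, Inequalities, and Ergodic Theory} (Springer, 2005).

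\end{thebibliography}

\end{document}
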